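\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\A}{{\mathcal{A}}}
\newcommand{\B}{{\mathcal{B}}}
\newcommand{\C}{{\mathcal{C}}}
\newcommand{\E}{{\mathcal{E}}}
\newcommand{\M}{{\mathcal{M}}}
\newcommand{\N}{{\mathcal{N}}}
\renewcommand{\S}{{\mathcal{S}}}
\newcommand{\scp}[1]{\bbZ_+\overline{\times}_\beta #1}
\DeclareMathOperator{\Rf}{Ref}

\begin{document}

\title[Reflexivity of Semicrossed Products]{A Short Proof of the
Reflexivity of w*-Semicrossed Products}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Kakariadis proved that the w*-semicrossed product of a reflexive
algebra by a unitarily implemented endomorphism is reflexive. We
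derive this theorem, with its versions for subspaces, from an
elementary lemma on commutators. The proof needs no circle action, no
slice maps and no earlier reflexivity theorem. The same lemma handles
the one point w*-semicrossed products of commutative C*-algebras, and
shows that for von Neumann algebras the implementation hypothesis can
be dropped.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\A\subseteq\B(H_0)$ be a unital w*-closed algebra and let $\beta$
be an endomorphism of $\A$, contractive and w*-continuous. On
$H=H_0\otimes\ell^2(\bbZ_+)$ consider the operators
\[
 V(\xi\otimes e_n)=\xi\otimes e_{n+1},\qquad
 \pi(b)(\xi\otimes e_n)=\beta^n(b)\xi\otimes e_n\quad(b\in\A).
\]
The \emph{w*-semicrossed product} $\scp{\A}$ is the w*-closed linear
span of the monomials $V^m\pi(b)$, $m\geq0$, $b\in\A$. The main
theorem of Kakariadis \cite[theorem 2.9]{Kak} says that $\scp{\A}$ is
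reflexive when $\A$ is reflexive and $\beta(b)=wbw^*$ for a unitary
$w$. It adds that, if $\A$ is hereditarily reflexive, then every
w*-closed subspace of $\scp{\A}$ which contains the diagonals of its
elements is reflexive. The case $w=1$ of the first assertion is due to
Kraus \cite{Kra} and Ptak \cite{Pta}, and the case $H_0=\bbC$ to
Sarason \cite{Sar}.

The difficulty is to show that an operator in the reflexive cover is
determined by its first column, in the way the monomials are. We know
of two treatments of this step. In \cite{Kak} one integrates over a
circle action to see that the reflexive cover contains the Fourier
coefficients of its elements. One then proves that the negative
coefficients vanish, and tests the adjoint of each remaining
coefficient on eigenvectors of the backward shift. The reduction to
Fourier coefficients is also used in the later work of Helmer
\cite{Hel} and of Bickerton and Kakariadis \cite[section 2]{BK}.
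Independently, Anoussis, Katavolos and Todorov \cite[section 3]{AKT}
reduced the step to Sarason's theorem, by developing a second
reflexive hull for tensor products and applying a slice map theorem of
Kraus.

In section 1 we prove a lemma that settles the step for the whole
operator at once. If an algebra commutes with a pure isometry $X$ and
$T$ is in its reflexive cover, then the range of $TX-XT$ lies in the
range of $X-r$ for every $0<r<1$, and these ranges have zero
intersection. In section 2 we apply this to the shift twisted by $w$,
and the theorem follows in a few lines. The two remaining steps,
namely reading off the first column and summing the diagonals, are
common to all the proofs. The complete argument consists of lemmas
\ref{key} and \ref{fejer} and theorems \ref{spaces} and \ref{main}. We
also recover the bicommutant theorem of \cite{Kak}.

The lemma only requires $X$ to be isometric on an invariant subspace,
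and the last two sections make use of this. In section 3 we show that
$\scp{\M}$ is reflexive for every von Neumann algebra $\M$ and every
normal *-endomorphism $\beta$. Results for factors and for
endomorphisms implemented by Cuntz families appear in \cite{Hel,BK};
we have not found the general statement in the literature. In section
4 we reprove the theorem of \cite{Kak} on commutative C*-algebras.

\medskip

We now fix notation. The \emph{reflexive cover} $\Rf(\S)$ of a
subspace $\S\subseteq\B(H)$ consists of the operators $T$ with
$Tf\in\overline{\S f}$ for all $f\in H$, and $\S$ is \emph{reflexive}
if $\Rf(\S)=\S$ (see \cite{LS}). It is \emph{hereditarily reflexive}
if all its w*-closed subspaces are reflexive. If $\S$ is the w*-closed
linear span of a set $\E$, then for every $f\in H$ and every closed
subspace $M\subseteq H$,
\begin{equation}\label{cover}
 \E f\subseteq M\quad\Longrightarrow\quad \Rf(\S)f\subseteq M,
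\end{equation}
because $\{A:Af\in M\}$ is a w*-closed subspace.

We write $v$ for the shift $e_n\mapsto e_{n+1}$, so that
$V=1\otimes v$. The entries $T_{k,j}\in\B(H_0)$ of $T\in\B(H)$ are
given by $T(\xi\otimes e_j)=\sum_kT_{k,j}\xi\otimes e_k$. For
$m\in\bbZ$, the \emph{diagonal} $G_m(T)$ is the operator that has the
same entries as $T$ where $k-j=m$ and zeros elsewhere; its norm is the
supremum of the norms of these entries. A subspace is
\emph{$G$-invariant} if it contains all diagonals of its elements. No
separability is assumed.

\section{Commutators and diagonals}

For the main theorem only the case $K=H$ of the first lemma is needed.

\begin{lemma}\label{key}
Let $X\in\B(H)$ be isometric on a closed subspace $K$, and suppose
that $\bigcap_nX^nH=\{0\}$. If every element of a subspace
$\S\subseteq\B(H)$ leaves $K$ invariant and commutes with $X$ on $K$,
then so does every $T\in\Rf(\S)$.
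\end{lemma}

\begin{proof}
For $0<r<1$ and $f\in K$ we have $\|(X-r)f\|\geq(1-r)\|f\|$, so
$M_r=(X-r)K$ is closed. The subspaces $K$ and $M_r$ are invariant
under $\S$, hence under $T$. Thus, for $f\in K$,
\[
 (TX-XT)f=T(X-r)f-(X-r)Tf\in M_r .
\]
The left side does not depend on $r$, so it suffices to show that
$N=\bigcap_{0<r<1}M_r$ is zero.

Let $h\in N$ and write $h=Xf_r-rf_r$ with $f_r\in K$. Since
$\|f_r\|\leq\|h\|/(1-r)$, we get $Xf_r\to h$ as $r\to0$. As $XK$ is
closed, $h=Xg$ for some $g\in K$. Then $rg=h-(X-r)g\in M_r$ for every
$r$, so $g\in N$. Hence $N\subseteq XN$, and by iteration
$N\subseteq\bigcap_nX^nH=\{0\}$.
\end{proof}

\begin{remark}
For $K=H$ the lemma is known in substance. In that case
$M_r^\perp=\ker(X^*-r)$, so the first half of the proof is a dual form
of Sarason's eigenvector argument \cite{Sar}. The reflexivity of
commutants and of spaces of local intertwiners is studied in general
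by Bra\v{c}i\v{c}, M\"uller and Zajac \cite{BMZ}. The comparison of
the ranges of $X-r$ with those of $X^n$ is familiar from the theory of
semi-regular operators (see \cite{Mul}). Our contribution is to apply
these ideas directly to the semicrossed product, and to allow a
subspace $K$ that need not be invariant under $X$.
\end{remark}

The second lemma is the standard Fej\'er summation for matrices. We
include the usual proof by block truncation.

\begin{lemma}\label{fejer}
Every $T\in\B(H)$ lies in the w*-closed linear span of its diagonals.
\end{lemma}

\begin{proof}
Fix $n\geq1$. For $s=0,\dots,n-1$, keep the entries $T_{k,j}$ with
$\lfloor(k+s)/n\rfloor=\lfloor(j+s)/n\rfloor$ and replace the others
by zero. This gives a direct sum of compressions of $T$, of norm at
most $\|T\|$. The entry $T_{k,j}$ is kept for $\max\{n-|k-j|,0\}$
values of $s$, so the average of these $n$ operators is
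$\sum_{|m|<n}(1-|m|/n)G_m(T)$. The averages are bounded by $\|T\|$ and
tend to $T$ entrywise, hence in the w*-topology.
\end{proof}

\section{w*-Semicrossed products}

In this section $w\in\B(H_0)$ is unitary and $\beta(b)=wbw^*$. Thus
$\beta$ and $\pi$ are defined and w*-continuous on all of $\B(H_0)$.
The operator $X=w\otimes v$ is an isometry with $\bigcap_nX^nH=\{0\}$.
Written in entries, the equation $TX=XT$ reads
\begin{equation}\label{entries}
 T_{0,j+1}=0,\qquad T_{k+1,j+1}=\beta(T_{k,j})\qquad(j,k\geq0),
\end{equation}
or, equivalently,
\begin{equation}\label{diagonals}
 G_m(T)=0\quad(m<0),\qquad G_m(T)=V^m\pi(T_{m,0})\quad(m\geq0).
\end{equation}
In particular, $X$ commutes with the monomials $V^m\pi(b)$, and so
with their w*-closed linear span.

\begin{theorem}\label{spaces}
Let $\S_0,\S_1,\dots$ be reflexive subspaces of $\B(H_0)$. Then the
w*-closed linear span $\S$ of $\{V^m\pi(b):m\geq0,\ b\in\S_m\}$ is
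reflexive.
\end{theorem}

\begin{proof}
Let $T\in\Rf(\S)$. By lemma \ref{key}, $T$ commutes with $X$, so
\eqref{diagonals} holds. Fix $m\geq0$ and $\xi\in H_0$. For every
$n\geq0$ and $b\in\S_n$, the $m$-th coordinate of
$V^n\pi(b)(\xi\otimes e_0)=b\xi\otimes e_n$ lies in
$\overline{\S_m\xi}$. By \eqref{cover},
$T_{m,0}\xi\in\overline{\S_m\xi}$. Hence $T_{m,0}\in\Rf(\S_m)=\S_m$.
So all diagonals of $T$ are in $\S$, and $T\in\S$ by lemma
\ref{fejer}.
\end{proof}

We can now deduce theorems 2.8 and 2.9 of \cite{Kak}.

\begin{theorem}\label{main}
Let $\A\subseteq\B(H_0)$ be a unital w*-closed algebra with
$w\A w^*\subseteq\A$.
\begin{enumerate}
\item[(i)] If $\A$ is reflexive, then so is $\scp{\A}$.
\item[(ii)] A $G$-invariant w*-closed subspace $\S$ of $\scp{\A}$ is
reflexive whenever all the spaces $\S_m=\{A_{m,0}:A\in\S\}$ are
reflexive. This is always the case if $\A$ is hereditarily reflexive.
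\end{enumerate}
\end{theorem}

\begin{proof}
For (i), take $\S_m=\A$ in theorem \ref{spaces}. For (ii), every
$A\in\S$ has entries in $\A$ and satisfies \eqref{diagonals}. So
$G$-invariance gives $\S_m=\{b\in\A:V^m\pi(b)\in\S\}$, which is a
w*-closed subspace of $\A$. By lemma \ref{fejer}, $\S$ is the
w*-closed linear span of the spaces $V^m\pi(\S_m)$, and theorem
\ref{spaces} applies.
\end{proof}

\begin{remark}
In \cite{Kak} these results are stated for the copy
$\bbZ_+\overline{\times}_w\A$ of $\scp{\A}$ generated by
$w^*\otimes v$ and $\A\otimes1$. The unitary
$Q(\xi\otimes e_n)=w^{-n}\xi\otimes e_n$ satisfies
$QVQ^*=w^*\otimes v$, $Q\pi(b)Q^*=b\otimes1$ and
$G_m(QTQ^*)=QG_m(T)Q^*$, so the two formulations are equivalent. The
theorems of Sarason, Kraus and Ptak were not used, and they follow on
taking $w=1$.
\end{remark}

The isometry $X$ also accounts for the bicommutant theorem
\cite[theorem 2.12]{Kak}. Observe that $w\A w^*\subseteq\A$ implies
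$w^*\A'w\subseteq\A'$, and hence $w\A''w^*\subseteq\A''$.

\begin{theorem}
For every unital w*-closed algebra $\A$ with $w\A w^*\subseteq\A$ we
have $(\scp{\A})''=\scp{\A''}$. Consequently, $\scp{\A}$ equals its
bicommutant exactly when $\A$ does.
\end{theorem}

\begin{proof}
The commutant of $\scp{\A}$ contains $X$ and $\A'\otimes1$.
Conversely, let $R$ be in the commutant. It commutes with $V$, so by
the case $w=1$ of \eqref{diagonals} it is lower triangular, with
diagonals $R_{m,0}\otimes v^m$. The $(m,0)$-entry of the equation
$R\pi(b)=\pi(b)R$ shows that $c_m=w^{-m}R_{m,0}$ is in $\A'$. Thus
$G_m(R)=X^m(c_m\otimes1)$, and by lemma \ref{fejer} the commutant is
the w*-closed algebra generated by $X$ and $\A'\otimes1$.

Therefore $T$ is in the bicommutant if and only if it satisfies
\eqref{diagonals} and has entries in $\A''$. By lemma \ref{fejer} this
means that $T\in\scp{\A''}$. For the last assertion, compare
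$(0,0)$-entries.
\end{proof}

\section{The von Neumann algebra case}

An endomorphism of a von Neumann algebra need not be implemented by a
unitary. It is, however, implemented piece by piece by partial
isometries, and this is enough for lemma \ref{key}. The next lemma is
a standard fact about normal representations.

\begin{lemma}\label{partial}
Let $\beta$ be a w*-continuous *-endomorphism of a von Neumann algebra
$\M\subseteq\B(H_0)$. The ranges of the partial isometries
$u\in\B(H_0)$ such that $ub=\beta(b)u$ for all $b\in\M$ span a dense
subspace of $H_1=\beta(1)H_0$.
\end{lemma}

\begin{proof}
The graph $\N=\{b\oplus\beta(b)|_{H_1}:b\in\M\}$ is a von Neumann
algebra on $H_0\oplus H_1$. The projection onto the closed span of
$\N'(H_0\oplus0)$ lies in $\N''=\N$. Its first summand is $1$, so it
is the identity. Hence the ranges of the lower left corners
$x:H_0\to H_1$ of the elements of $\N'$ span a dense subspace of
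$H_1$.

Each such $x$ satisfies $xb=\beta(b)x$ for $b\in\M$, so $|x|\in\M'$.
If $x=u|x|$ is its polar decomposition, then $ub$ and $\beta(b)u$
agree on the range of $|x|$ and vanish on its kernel. So they are
equal, and $uH_0=\overline{xH_0}$.
\end{proof}

\begin{theorem}
If $\M$ is a von Neumann algebra and $\beta$ is any w*-continuous
*-endomorphism of $\M$, then $\scp{\M}$ is reflexive.
\end{theorem}

\begin{proof}
Let $T\in\Rf(\scp{\M})$. The monomials have entries in $\M$, so
\eqref{cover} gives $T_{k,j}\in\Rf(\M)$, and $\Rf(\M)=\M$ by von
Neumann's bicommutant theorem. It suffices to prove \eqref{entries},
for then \eqref{diagonals} holds and lemma \ref{fejer} applies.

Let $u$ be as in lemma \ref{partial}; then $u^*u\in\M'$. The operator
$X=u\otimes v$ is isometric on $K=(u^*u\otimes1)H$, and
$\bigcap_nX^nH=\{0\}$. Moreover, $V$ and $\pi(\M)$ leave $K$ invariant
and commute with $X$. By lemma \ref{key},
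$TX(\xi\otimes e_j)=XT(\xi\otimes e_j)$ for $\xi\in u^*uH_0$, that is,
\[
 T_{0,j+1}u\xi=0,\qquad
 T_{k+1,j+1}u\xi=uT_{k,j}\xi=\beta(T_{k,j})u\xi .
\]
By lemma \ref{partial}, the equations \eqref{entries} hold on
$\beta(1)H_0$. If $\beta(1)\xi=0$, then every monomial annihilates
$\xi\otimes e_{j+1}$, and hence so does $T$. Also
$\beta(T_{k,j})\xi=0$. So the equations hold on $\ker\beta(1)$ as
well.
\end{proof}

\section{The commutative case}

Let $\phi$ be a continuous self-map of a compact Hausdorff space
$\Omega$ and fix $t\in\Omega$. For $f\in C(\Omega)$ define $\pi_t(f)$
on $\ell^2(\bbZ_+)$ by $\pi_t(f)e_n=f(\phi^n(t))e_n$. The \emph{one
point w*-semicrossed product} $\C_t$ is the w*-closed linear span of
the operators $v^m\pi_t(f)$, $m\geq0$. The following is
\cite[theorem 3.3]{Kak}. With lemma \ref{key}, no preliminary
description of $\C_t$ is needed.

\begin{theorem}
For every $t\in\Omega$ we have $\Rf(\C_t)=\C_t$.
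\end{theorem}

\begin{proof}
Let $T\in\Rf(\C_t)$. The closed span $K_j$ of $\{e_n:n\geq j\}$ is
invariant under $\C_t$ for every $j$, so $G_m(T)=0$ for $m<0$. Suppose
that $\phi^j(t)=\phi^{j+p}(t)$ with $p\geq1$. Then $\C_t$ commutes
with $v^p$ on $K_j$, and lemma \ref{key} gives $Te_{j+p}=v^pTe_j$.
Thus, for fixed $m\geq0$, the number $T_{m+j,j}$ depends only on the
point $\phi^j(t)$.

By Tietze's theorem there are $f_n\in C(\Omega)$ with
$\|f_n\|\leq\|T\|$ and $f_n(\phi^j(t))=T_{m+j,j}$ for $j\leq n$. The
operators $v^m\pi_t(f_n)$ tend to $G_m(T)$ boundedly and entrywise, so
$G_m(T)\in\C_t$. By lemma \ref{fejer}, $T\in\C_t$.
\end{proof}

\end{document}
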